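\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
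\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Moduli spaces of rigidified sheaves]{A short construction of moduli spaces of rigidified sheaves of fixed Harder--Narasimhan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoskins and Kirwan obtained projective moduli spaces of $\theta$-semistable $n$-rigidified sheaves of fixed Harder--Narasimhan type from the instability stratification of a quot scheme. We give a short construction which needs no stratification, no projective completion and no perturbation of a linearisation. We also show that their definition of $\theta$-semistability must be read as a condition on the subsheaves which respect the rigidification, since otherwise the theorem fails on a curve of genus two.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a complex projective scheme with an ample line bundle $\cO(1)$, and let $\tau=(P_1,\dots,P_s)$ be the Harder--Narasimhan type of a pure sheaf on $W$. By work of Simpson \cite{simpson}, the semistable sheaves with Hilbert polynomial $P_i$ have a projective moduli space $N_i$. The product $N=N_1\times\dots\times N_s$ sees only the graded pieces of a sheaf $\cF$ of type $\tau$. To retain more, Hoskins and Kirwan \cite{HK} equip $\cF$ with an \emph{$n$-rigidification}, which is a splitting of the filtration induced on $H^0(\cF(n))$, and impose a semistability condition depending on $\theta\in\mathbb{Q}^s$. Their main result (\cite{HK} Theorem 8.20; we use the numbering of the arXiv version) says that for $n\gg0$ the resulting moduli functor is corepresented by a projective scheme whose points are the S-equivalence classes.

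Their proof uses geometric invariant theory (GIT) on a quot scheme embedded in a Grassmannian. They match the sheaves of type $\tau$ with components of an unstable stratum, pass to a projective completion, and perturb a canonical linearisation on it. Moment map estimates show that a small perturbation refines the stratification, and the new strata are then analysed by means of adapted one-parameter subgroups.

In this paper we prove the theorem, for all $W$, $\tau$ and $\theta$, without any of these steps. We rely on two elementary observations. First, given a presentation $0\to\cK\to\cE\to\cF''\to0$, an extension of $\cF''$ by $\cF'$ together with a lift of $\cE\to\cF''$ is the same thing as a homomorphism $\cK\to\cF'$. A rigidification supplies such lifts, so the parameter scheme is a tower of linear schemes over the product of Simpson's parameter schemes. It is therefore affine over $N$, and its quotient with respect to any character is projective. Second, rigidified sheaves form an abelian category, so that semistability and S-equivalence can be read off as in King's treatment of quiver representations \cite{king}. No result of \cite{HK} is used in the proof.

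One definition has to be amended. As printed, \cite{HK} Definition 8.5 tests $\theta$-semistability on subsheaves which need not respect the rigidification, and \emph{with that literal reading the theorem is false} (Example \ref{counter}). We test it on the subsheaves to which the rigidification restricts. This compatibility is already required of Jordan--H\"older filtrations in \cite{HK} Definition 8.18, and it describes the semistable points of the quotient actually constructed there (Remark \ref{same}). The rest of the statement is unchanged.

The closest earlier work in method is the relative GIT of Hamilton, Hoskins and Jackson \cite{HHJ}. They too replace small perturbations by twisted affine GIT over a known quotient, and they obtain moduli spaces which are projective over $N$. That application, like those in \cite{HJ,jackson}, concerns sheaves without a rigidification; it involves a non-reductive group and hypotheses on unipotent stabilisers. The affineness of our parameter scheme over the locus of graded objects is an instance of a general property of attracting sets, which goes back to Bia{\l}ynicki-Birula \cite{BB} and is exploited for unstable strata in \cite{HHJ,modin}. Its description by homomorphisms from kernels is familiar for quot schemes on curves (cf.\ \cite{bifet}). We prove what we need of this directly.

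The paper is arranged as follows. In $\S$\ref{background} we state the three classical theorems which we use. The abelian category of rigidified sheaves and the moduli functor are introduced in $\S$\ref{category}. In $\S$\ref{parameter} we build the parameter scheme and compute limits of one-parameter subgroups in it, and in $\S$\ref{moduli} we deduce the main result, Theorem \ref{main}. Finally $\S$\ref{comparison}, which is not needed for the proof, explains the amendment to the definition.

\section{Simpson's theorem and affine GIT}\label{background}

In this section we recall the results on which the construction rests. Schemes are of finite type over $\CC$, points are closed points and sheaves are coherent. Polynomials and rational functions are ordered by their values at large integers.

\subsection{Sheaves}
The multiplicity $r(\cF)$ of a sheaf $\cF$ of dimension $e$ on $W$ is $e!$ times the leading coefficient of its Hilbert polynomial $P(\cF)$, and its reduced Hilbert polynomial is $P(\cF)/r(\cF)$. A pure sheaf is semistable if no nonzero subsheaf has larger reduced Hilbert polynomial. The semistable sheaves with a given reduced Hilbert polynomial, together with $0$, are closed under kernels, cokernels and extensions, and have Jordan--H\"older filtrations with stable factors (\cite{HL} Chapter 1).

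\begin{thm}[\cite{simpson} Theorems 1.1, 1.19 and 1.21]\label{simpson}
The semistable sheaves on $W$ with Hilbert polynomial $P$ form a bounded family. Let $n\gg0$ and let $V$ be a vector space of dimension $P(n)$. The quotients $q:V\otimes\cO(-n)\to\cF$ such that $\cF$ is semistable and $H^0(q(n))$ maps $V$ isomorphically onto $H^0(\cF(n))$ form an open subscheme of $\Quot(V\otimes\cO(-n),P)$, and this subscheme has a projective good quotient by $\GL(V)$.
\end{thm}

This is usually stated for a very ample polarisation. In general one applies it to a very ample $\cO(d)$ and the polynomials $P(dx+b)$ with $0\le b<d$.

\begin{thm}[\cite{EGA} 7.7.8 and 7.7.9; \cite{nitsure} Theorem 5.8]\label{hom}
Let $\cK$ and $\cF$ be sheaves on $W\times S$, with $\cF$ flat over $S$. Then the functor $S'\mapsto\Hom(\cK_{S'},\cF_{S'})$ on $S$-schemes is represented, compatibly with its linear structure, by $\Spec_S\Sym\cQ$ for a sheaf $\cQ$ on $S$.
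\end{thm}

\subsection{Quotients with respect to a character}
Let $H$ be a reductive group with a character $\chi$. For a one-parameter subgroup (1-PS) $\lambda$ of $H$ write $\chi(\lambda(t))=t^{\langle\chi,\lambda\rangle}$. If $H$ acts on an affine scheme $X$, let $B_k$ be the space of functions $f$ on $X$ with $f(g\cdot x)=\chi(g)^kf(x)$. The graded algebra $B=\bigoplus_{k\ge0}B_k$ is finitely generated. Let $X^{ss}$ be the open subscheme on which some $f\in B_k$ with $k>0$ does not vanish.

\begin{thm}[\cite{king} $\S$2, especially Propositions 2.5 and 2.6]\label{king}
The morphism $X^{ss}\to\Proj B$ is a good quotient. Moreover
\begin{enumerate}
\item[(i)] $x\in X^{ss}$ if and only if $\langle\chi,\lambda\rangle\ge0$ for every 1-PS $\lambda$ such that $\lim_{t\to0}\lambda(t)\cdot x$ exists in $X$;
\item[(ii)] $x_1,x_2\in X^{ss}$ have the same image if and only if there are 1-PSs $\lambda_1,\lambda_2$ with $\langle\chi,\lambda_j\rangle=0$ such that the two limits $\lim_{t\to0}\lambda_j(t)\cdot x_j$ exist and lie in the same orbit.
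\end{enumerate}
\end{thm}

King treats linear representations, and the affine case follows by choosing an equivariant closed embedding in one. We shall use the following consequence (cf.\ \cite{HHJ} Theorem 1.1).

\begin{cor}\label{glue}
Let $H$ act on a scheme $X$, and let $\pi:X\to N$ be an invariant affine morphism to a projective scheme such that $(\pi_*\cO_X)^H=\cO_N$. Then there is an invariant open subscheme $X^{ss}\subseteq X$ with a projective good quotient, for which \textup{(i)} and \textup{(ii)} hold.
\end{cor}
\begin{proof}
Apply Theorem \ref{king} over the affine open subsets of $N$. The algebras $B$ are compatible with localisation on $N$, so they define a graded $\cO_N$-algebra of finite type whose degree zero part is $\cO_N$. The local quotients glue to its relative $\Proj$, which is projective over $N$ and hence projective. Orbits and their limits stay in a single fibre of $\pi$, so (i) and (ii) can be checked locally on $N$.
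\end{proof}

\section{The category of $n$-rigidified sheaves}\label{category}

From now on we fix $\tau=(P_1,\dots,P_s)$ and $\theta\in\mathbb{Q}^s$. Let $r_i$ be the multiplicity of $P_i$ and put $p_i=P_i/r_i$, so that $p_1>\dots>p_s$. For a nonzero vector $d$ of non-negative integers let
\[\mu_d=\frac{\sum_i\theta_id_ip_i}{\sum_id_ip_i},\]
and write $\mu_\tau$ for $\mu_{(r_1,\dots,r_s)}$. We fix any $n$ such that
\begin{enumerate}
\item[(a)] $P_i(n)>0$ and Theorem \ref{simpson} holds for each $P_i$;
\item[(b)] if $\cG$ is semistable with reduced Hilbert polynomial $p_i$ and multiplicity at most $r_i$, then $\cG(n)$ is globally generated and has no higher cohomology;
\item[(c)] if $d_i\le r_i$ for all $i$, then $\mu_d(n)-\mu_\tau(n)$ has the same sign as $\mu_d-\mu_\tau$.
\end{enumerate}
Only finitely many bounded families and rational functions are involved, so every sufficiently large $n$ will do. We write $\Gamma(\cF)=H^0(\cF(n))$.

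Let $\cS_i$ consist of $0$ and the semistable sheaves with reduced Hilbert polynomial $p_i$ whose stable factors have multiplicity at most $r_i$. It is closed under kernels, cokernels, direct summands and extensions. The conclusion of (b) is preserved by extensions, so it holds for every iterated extension of sheaves in $\cS_1,\dots,\cS_s$. In particular $\Gamma$ is exact on finite exact sequences of such sheaves.

\begin{defn}\label{rigid}
An \emph{$n$-rigidified sheaf} is a sheaf $\cF$ with a filtration $0=\cF^{(0)}\subseteq\dots\subseteq\cF^{(s)}=\cF$ such that $\cF_i:=\cF^{(i)}/\cF^{(i-1)}$ lies in $\cS_i$, together with a grading $\Gamma(\cF)=\bigoplus_{i=1}^s\Gamma_i(\cF)$ such that
\begin{equation}\label{split}
\Gamma(\cF^{(i)})=\Gamma_1(\cF)\oplus\dots\oplus\Gamma_i(\cF)\quad\text{for all }i.
\end{equation}
It has \emph{type $\tau$} if $P(\cF_i)=P_i$ for all $i$. A morphism of $n$-rigidified sheaves is a homomorphism $f$ of sheaves such that $\Gamma(f)$ preserves the grading. We denote this category by $\cA$.
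\end{defn}

The filtration is the Harder--Narasimhan filtration, possibly with repeated terms. By (\ref{split}) the projections $\Gamma_i(\cF)\to\Gamma(\cF_i)$ are isomorphisms, and for sheaves of type $\tau$ we recover \cite{HK} Definition 7.1.

\begin{lemma}\label{abelian}
The category $\cA$ is abelian, with kernels and cokernels given by those of the underlying sheaves. The functors $\cF\mapsto\cF_i$ and $\cF\mapsto\Gamma_i(\cF)$ are exact.
\end{lemma}
\begin{proof}
Let $f:\cF\to\cG$ be a morphism. Since $\cF^{(i)}(n)$ is globally generated, (\ref{split}) shows that $f$ induces maps $f^{(i)}:\cF^{(i)}\to\cG^{(i)}$ and $f_i:\cF_i\to\cG_i$. The snake lemma gives an exact sequence
\[0\to\ker f^{(i-1)}\to\ker f^{(i)}\to\ker f_i\xrightarrow{\ \partial\ }\coker f^{(i-1)}\to\coker f^{(i)}\to\coker f_i\to0.\]
The map $\Gamma(f_i)$ is identified with the restriction $\Gamma_i(\cF)\to\Gamma_i(\cG)$ of $\Gamma(f)$, so every element of $\Gamma(\ker f_i)$ lifts to $\Gamma(\ker f^{(i)})$. These elements generate $(\ker f_i)(n)$, because $\ker f_i\in\cS_i$. Hence $\partial=0$.

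Thus the sheaves $\ker f^{(i)}$ and $\coker f^{(i)}$ filter $\ker f$ and $\coker f$, with successive quotients $\ker f_i$ and $\coker f_i$ in $\cS_i$. It follows that
\[0\to\ker f^{(i)}\to\cF^{(i)}\to\cG^{(i)}\to\coker f^{(i)}\to0\]
stays exact under $\Gamma$, so $\Gamma(\ker f)$ and $\Gamma(\coker f)$ inherit gradings satisfying (\ref{split}). This provides kernels and cokernels in $\cA$, and they are preserved by the stated functors. Finally, a morphism which is invertible as a map of sheaves is invertible in $\cA$, so coimages and images agree.
\end{proof}

The subobjects of $\cF$ in $\cA$ are therefore the subsheaves on which the rigidification of $\cF$ restricts to a rigidification.

\subsection{Semistability}
For nonzero $\cF\in\cA$ put $\mu(\cF)=\sum_i\theta_iP(\cF_i)/P(\cF)$.

\begin{defn}\label{stable}
A nonzero $\cF\in\cA$ is \emph{$\theta$-semistable} if $\mu(\cF')\ge\mu(\cF)$ for every nonzero proper subobject $\cF'$, and \emph{$\theta$-stable} if these inequalities are strict. A \emph{Jordan--H\"older filtration} of a $\theta$-semistable $\cF$ is a filtration in $\cA$ whose successive quotients $\cG$ are $\theta$-stable with $\mu(\cG)=\mu(\cF)$. Two $\theta$-semistable objects of type $\tau$ are \emph{S-equivalent} if they have Jordan--H\"older filtrations whose associated graded objects are isomorphic in $\cA$.
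\end{defn}

Choose $c>0$ such that all $a_i=c(\theta_i-\mu_\tau(n))$ are integers. For a graded vector space $U=\bigoplus U_i$ put $a(U)=\sum a_i\dim U_i$, and for $\cG\in\cA$ put $a(\cG)=a(\Gamma(\cG))$. This function is additive on exact sequences and vanishes on objects of type $\tau$. If $\cG$ is a nonzero subquotient of an object of type $\tau$, then $r(\cG_i)\le r_i$ by Lemma \ref{abelian}, so by (c) the integer
\[a(\cG)=c\,\dim\Gamma(\cG)\,\bigl(\mu(\cG)(n)-\mu_\tau(n)\bigr)\]
has the sign of $\mu(\cG)-\mu_\tau$. Hence an object of type $\tau$ is $\theta$-semistable exactly when it belongs to
\[\cA_0=\{\cG\in\cA: a(\cG)=0\text{ and }a(\cG')\ge0\text{ for all subobjects }\cG'\subseteq\cG\}.\]
As in \cite{king}, the full subcategory $\cA_0$ is abelian: the image of a morphism in $\cA_0$ has $a\ge0$ as a subobject and $a\le0$ as a quotient, so the kernel and cokernel lie in $\cA_0$. Lengths are bounded by $\dim\Gamma$. The Jordan--H\"older filtrations of a $\theta$-semistable object of type $\tau$ are just its composition series in $\cA_0$. In particular they exist, and S-equivalence means having the same composition factors in $\cA_0$.

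\subsection{The moduli functor}
For a sheaf $\cF$ on $W\times S$ let $\Gamma(\cF)$ denote the direct image of $\cF(n)$ on $S$. A \emph{family of $n$-rigidified sheaves of type $\tau$} over $S$ is a sheaf $\cF$ on $W\times S$ with a filtration whose successive quotients $\cF_i$ are flat families of semistable sheaves with Hilbert polynomials $P_i$, together with a grading of the $\cO_S$-module $\Gamma(\cF)$ satisfying (\ref{split}). By (b) and cohomology and base change, $\Gamma(\cF^{(i)})$ and $\Gamma(\cF_i)$ are locally free and commute with pullback, and the higher direct images vanish. So $\Gamma_i(\cF)\cong\Gamma(\cF_i)$ is locally free of rank $P_i(n)$.

\begin{defn}
The functor $\cM^{\theta-ss}(W,\tau,n)$ sends $S$ to the set of families of $n$-rigidified sheaves of type $\tau$ over $S$ with $\theta$-semistable fibres, up to isomorphism and tensoring with line bundles on $S$.
\end{defn}

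\section{The parameter scheme}\label{parameter}

In this section we parametrise rigidified sheaves with a basis of each $\Gamma_i$. Choose vector spaces $V_i$ of dimension $P_i(n)$, and put
\[V^{(i)}=V_1\oplus\dots\oplus V_i,\qquad V=V^{(s)},\qquad H=\GL(V_1)\times\dots\times\GL(V_s).\]
Let $\cE_i$, $\cE^{(i)}$ and $\cE$ be the tensor products of $V_i$, $V^{(i)}$ and $V$ with $\cO(-n)$; we use the same letters for their pullbacks to $W\times S$. Let $R_i\subseteq\Quot(\cE_i,P_i)$ be the open subscheme in Theorem \ref{simpson}, let $N_i$ be its good quotient, and let $N=\prod N_i$.

A \emph{framing} of a family $\cF$ over $S$ is a collection of isomorphisms $V_i\otimes\cO_S\cong\Gamma_i(\cF)$. Evaluation of sections turns a framed family into a quotient $q:\cE\to\cF$ on $W\times S$ such that
\begin{equation}\label{framed}
\text{each induced quotient } q_i:\cE_i\to q(\cE^{(i)})/q(\cE^{(i-1)})\text{ belongs to }R_i(S).
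\end{equation}
Conversely, given such a quotient, put $\cF^{(i)}=q(\cE^{(i)})$. By induction on $i$ and the five lemma, $V^{(i)}\otimes\cO_S\to\Gamma(\cF^{(i)})$ is an isomorphism. So isomorphism classes of framed families correspond to the set $Y(S)$ of quotients satisfying (\ref{framed}), two quotients being identified if they have the same kernel. The group $H$ acts on the functor $Y$ by $g\cdot q=q\circ g^{-1}$, that is, by changing the framing.

\begin{prop}\label{tower}
The functor $Y$ is represented by a scheme. The morphism
\[\pi:Y\to R_1\times\dots\times R_s\to N\]
is affine and $H$-invariant, and $(\pi_*\cO_Y)^H=\cO_N$.
\end{prop}
\begin{proof}
Let $Y_i$ be the corresponding functor for $(P_1,\dots,P_i)$, so that $Y_1=R_1$ and $Y_s=Y$. Suppose that $Y_{i-1}$ is a scheme and consider the natural map $Y_i\to Y_{i-1}\times R_i$. An $S$-point of the target consists of quotients $\cE^{(i-1)}\to\cF^{(i-1)}$ and $q_i:\cE_i\to\cF_i$; let $\cK=\ker q_i$. An element of $Y_i(S)$ above it is a quotient of $\cF^{(i-1)}\oplus\cE_i$ whose kernel meets $\cF^{(i-1)}$ in zero and has image $\cK$ in $\cE_i$. The subsheaves with these two properties are precisely the graphs of the homomorphisms
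\[\phi:\cK\to\cF^{(i-1)}.\]
As $\cF_i$ is flat over $S$, both $\cK$ and this correspondence are compatible with base change. As $\cF^{(i-1)}$ is flat, Theorem \ref{hom} shows that $Y_i=\Spec\Sym\cQ$ for a sheaf $\cQ$ on $Y_{i-1}\times R_i$.

A scalar $z\in\CC^*\subseteq\GL(V_i)$ acts trivially on $Y_{i-1}\times R_i$ and sends $\phi$ to $z^{-1}\phi$. The invariants of this $\CC^*$ in $\Sym\cQ$ are therefore $\Sym^0\cQ=\cO_{Y_{i-1}\times R_i}$. By induction $Y$ is affine over $\prod R_i$, and the invariants of the centre $(\CC^*)^s$ of $H$ in the direct image of $\cO_Y$ form the structure sheaf of $\prod R_i$. The result follows because $\prod R_i\to N$ is a good quotient by $H$.
\end{proof}

A 1-PS $\lambda$ of $H$ is the same as a decomposition of $V$ into graded subspaces $V^k=\bigoplus_iV_i^k$, for $k\in\mathbb{Z}$, on which $\lambda(t)$ acts by $t^k$. Put $V^{\ge k}=\bigoplus_{l\ge k}V^l$. We compute limits by the usual Rees construction (cf.\ \cite{HL} Lemma 4.4.3).

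\begin{prop}\label{limits}
Let $q:\cE\to\cF$ be a point of $Y$, and use it to identify $V$ with $\Gamma(\cF)$. Then $\lim_{t\to0}\lambda(t)\cdot q$ exists in $Y$ if and only if for each $k$ there is a subobject $\cF^{\ge k}\subseteq\cF$ in $\cA$ with $\Gamma(\cF^{\ge k})=V^{\ge k}$. In that case the limit represents the object $\bigoplus_k\cF^{\ge k}/\cF^{\ge k+1}$ of $\cA$. Every finite filtration of $\cF$ in $\cA$ arises from some $\lambda$.
\end{prop}
\begin{proof}
The orbit map $\CC^*\to Y$ is given by the quotient $\cE[t^{\pm1}]\to\cF[t^{\pm1}]$ which equals $t^{-k}q$ on $V^k\otimes\cO(-n)$. Its only extension to a quotient on $W\times\mathbb{A}^1$ without $t$-torsion is $\tilde q:\cE[t]\to\tilde\cF$, where $\tilde\cF$ is the image of $\cE[t]$ in $\cF[t^{\pm1}]$. So the limit exists if and only if $\tilde q$ satisfies (\ref{framed}). Put
\[\cG^k_{(i)}=q\bigl((V^{\ge k}\cap V^{(i)})\otimes\cO(-n)\bigr)\quad\text{and}\quad\cG^k_i=\cG^k_{(i)}/\cG^k_{(i-1)}.\]
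Then $\tilde q(\cE^{(i)}[t])=\bigoplus_kt^{-k}\cG^k_{(i)}$, and so the target of $\tilde q_i$ is
\[\tilde\cF_i=\bigoplus_kt^{-k}\cG^k_i,\]
on which $t$ acts through the natural maps $\cG_i^{k+1}\to\cG_i^k$. This sheaf is flat over $\CC^*$. It is flat over $\mathbb{A}^1$ if and only if these maps are injective, and then its fibre at $0$ is $\bigoplus_k\cG^k_i/\cG^{k+1}_i$. Thus the limit exists if and only if for all $i$ and $k$
\begin{equation}\label{condition}
\cG_i^{k+1}\hookrightarrow\cG_i^k,\qquad\cG^k_i/\cG^{k+1}_i\in\cS_i,\qquad V_i^k\xrightarrow{\ \sim\ }\Gamma(\cG^k_i/\cG^{k+1}_i).
\end{equation}

Suppose that (\ref{condition}) holds. By descending induction on $k$ we have $\cG^k_i\in\cS_i$ and $\dim\Gamma(\cG_i^k)=\dim V_i^{\ge k}$. The inclusion $V^{\ge k}\cap V^{(i)}\subseteq\Gamma(\cG^k_{(i)})$ is then an equality for dimension reasons. Hence $\cF^{\ge k}:=\cG^k_{(s)}$, filtered by the $\cG^k_{(i)}$, is a subobject with $\Gamma(\cF^{\ge k})=V^{\ge k}$.

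Conversely, suppose that the subobjects $\cF^{\ge k}$ exist. By global generation $(\cF^{\ge k})^{(i)}=\cG^k_{(i)}$, so they are nested and $(\cF^{\ge k})_i=\cG^k_i$. Applying the exact functors of Lemma \ref{abelian} to
\[0\to\cF^{\ge k+1}\to\cF^{\ge k}\to\cF^{\ge k}/\cF^{\ge k+1}\to0\]
gives (\ref{condition}). The fibre of $\tilde q$ at $0$ is the direct sum of the evaluation maps $V^k\otimes\cO(-n)\to\cF^{\ge k}/\cF^{\ge k+1}$, which identifies the limit.

Finally, a finite filtration of $\cF$ in $\cA$ gives a filtration of $V$ by graded subspaces, and a choice of graded complements defines $\lambda$.
\end{proof}

\section{Construction of the moduli space}\label{moduli}

We can now take the quotient of $Y$ with respect to the character $\chi(g_1,\dots,g_s)=\prod_i(\det g_i)^{a_i}$ of $H$.

\begin{thm}\label{main}
Let $W$ be a complex projective scheme with an ample line bundle, let $\tau=(P_1,\dots,P_s)$ be a Harder--Narasimhan type and let $\theta\in\mathbb{Q}^s$. For all sufficiently large $n$ the functor $\cM^{\theta-ss}(W,\tau,n)$ is corepresented by a projective scheme $M$. The points of $M$ are in bijection with the S-equivalence classes of $\theta$-semistable $n$-rigidified sheaves of type $\tau$.
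\end{thm}
\begin{proof}
By Proposition \ref{tower} and Corollary \ref{glue} there is a good quotient $Y^{ss}\to M$, with $M$ projective, for which Theorem \ref{king} (i) and (ii) hold.

We first identify $Y^{ss}$. Let $q:\cE\to\cF$ be a point of $Y$ and let $\lambda$ be a 1-PS for which the limit exists. Since $a(V)=0$, summation by parts and Proposition \ref{limits} give
\begin{equation}\label{pairing}
\langle\chi,\lambda\rangle=\sum_kk\,a(V^k)=\sum_ka(V^{\ge k})=\sum_ka(\cF^{\ge k}).
\end{equation}
If $\cF$ is $\theta$-semistable then each term of the last sum is non-negative. If it is not, there is a subobject $\cF'$ with $a(\cF')<0$, and the filtration with $\cF^{\ge0}=\cF$, $\cF^{\ge1}=\cF'$ and $\cF^{\ge2}=0$ makes the sum negative. By (i), $q\in Y^{ss}$ if and only if $\cF$ is $\theta$-semistable.

Next we identify the points of $M$. The $H$-orbits in $Y$ are the isomorphism classes of objects of type $\tau$. For $\theta$-semistable $\cF$, the sum (\ref{pairing}) vanishes if and only if every $\cF^{\ge k}$ lies in $\cA_0$. So the limits in (ii) are exactly the associated graded objects of filtrations of $\cF$ in $\cA_0$. All of these have the same composition factors as $\cF$, and one of them is the direct sum of those factors. By (ii), the fibres of the surjection $Y^{ss}\to M$ are the S-equivalence classes.

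Finally let $Z$ be a scheme. A natural transformation $\cM^{\theta-ss}(W,\tau,n)\to\Hom(-,Z)$, evaluated on the universal family, gives a morphism $Y^{ss}\to Z$. This is $H$-invariant, because the two pullbacks of that family to $H\times Y^{ss}$ differ only in their framings. Conversely, let $h:Y^{ss}\to Z$ be invariant. A $\theta$-semistable family over $S$ can be framed on the members $S_\alpha$ of an open cover, and the resulting morphisms $S_\alpha\to Y^{ss}$ differ on overlaps by elements of $H(S_\alpha\cap S_{\alpha'})$. Their compositions with $h$ therefore glue to a morphism $S\to Z$. This morphism is independent of the choices, compatible with pullback, and unchanged when the family is tensored with a line bundle on $S$. The two constructions are mutually inverse, since morphisms $S\to Z$ are determined locally on $S$. A good quotient is a categorical quotient, so $M$ corepresents the functor.
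\end{proof}

\section{Semistability of the underlying sheaf}\label{comparison}

In this section we compare Definition \ref{stable} with \cite{HK} Definition 8.5. There a sheaf is called $\tau$-compatible if it is pure and its Harder--Narasimhan factors have reduced Hilbert polynomials among the $p_i$; the function $\mu$ makes sense for such sheaves. Let us say that $\cF$ is \emph{$\theta$-semistable as a sheaf} if $\mu(\cF')\ge\mu(\cF)$ for every nonzero proper subsheaf $\cF'$ such that $\cF'$ and $\cF/\cF'$ are $\tau$-compatible. This is the printed definition. By Lemma \ref{abelian} it implies that every rigidification of $\cF$ is $\theta$-semistable, so it defines a subfunctor $\cM'$ of $\cM^{\theta-ss}(W,\tau,n)$. The following example shows that Theorem \ref{main} does not hold for $\cM'$.

\begin{ex}\label{counter}
Let $W$ be a smooth projective curve of genus two, let $w\in W$, and let $L=\cO(1)=\cO_W(w)$. Take
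\[\tau=(P(L),P(\cO_W))=(x,x-1)\quad\text{and}\quad\theta=(1,0),\]
and let $n$ be any large integer. The function $\mu_\tau=x/(2x-1)$ is decreasing, so the assumptions of \cite{HK} Remark 8.6 are satisfied.

A sheaf $\cF$ of type $\tau$ is an extension of a line bundle $\cF_2$ of degree $0$ by a line bundle $\cF_1$ of degree $1$. The subsheaves to be tested are the line subbundles of degree $1$, which have $\mu=1>\mu_\tau$, and those of degree $0$, which have $\mu=0<\mu_\tau$. A line subbundle of degree $0$ is different from $\cF_1$, so its map to $\cF_2$ is nonzero and hence an isomorphism. Thus $\cF$ is $\theta$-semistable as a sheaf if and only if the extension does not split.

Fix points $\cE_1\to L$ of $R_1$ and $\cE_2\to\cO_W$ of $R_2$, and let $\cK$ be the kernel of the latter. By the proof of Proposition \ref{tower}, the fibre of $Y$ over this pair is the vector space $U=\Hom(\cK,L)$, where $\phi\in U$ corresponds to the quotient $\cF_\phi$ of $L\oplus\cE_2$ by the graph of $\phi$. Up to sign, the extension class of $\cF_\phi$ is $\delta(\phi)$, where
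\[0\to H^0(L)\to\Hom(V_2,V_1)\to U\xrightarrow{\ \delta\ }H^1(L)\to0\]
is the exact sequence obtained by applying $\Hom(-,L)$ to $0\to\cK\to\cE_2\to\cO_W\to0$. Since $h^0(L)=h^1(L)=1$, the kernel of $\delta$ is a hyperplane of dimension $n(n-1)-1>0$.

If a line subbundle of degree $0$ is a subobject of $\cF_\phi$ in $\cA$, then its space of sections $\Gamma$ is $V_2$, so it is the image of $\cE_2$. That image meets $L$ in $\phi(\cK)$, which forces $\phi=0$. Hence $\cF_\phi$ is $\theta$-stable for every $\phi\ne0$, even when the underlying extension splits, and we obtain a morphism $\psi:U\setminus\{0\}\to M$. Let $M^\circ$ be the set of points of $M$ represented by non-split extensions. A $\theta$-stable object is S-equivalent only to itself, so
\[\psi^{-1}(M^\circ)=U\setminus\ker\delta.\]
This is not closed in $U\setminus\{0\}$, and so $M^\circ$ is not closed in $M$.

Now suppose that $\cM'$ were corepresented by a projective scheme $M'$ whose points are equivalence classes of elements of $\cM'(\Spec\CC)$. The inclusion of functors would induce a morphism $M'\to M$ whose image on points is $M^\circ$. This image would be closed, which is a contradiction.
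\end{ex}

\begin{rmk}\label{same}
The discrepancy arises in the proof of \cite{HK} Proposition 8.14, where a 1-PS is built from the subspace $\Gamma(\cF')\subseteq V$. It can lie in the acting group $\Stab\beta=H\cap\mathrm{SL}(V)$ only if this subspace is graded.

With Definition \ref{stable} in place, Theorem \ref{main} concerns the same semistable points as the quotient in \cite{HK}. Indeed $Y$ has the same points as the subscheme $Y^{ss}_{(\tau)}$ of the quot scheme used there. It also has the same limits: if the fibre of $\tilde q$ at $0$ is a point of $Y$, then the sheaves $\tilde\cF/\tilde q(\cE^{(i)}[t])$ have constant Hilbert polynomial over $\mathbb{A}^1$, so they are flat and $\tilde q$ satisfies (\ref{framed}). By \cite{HK} $\S$8.4, the semistable locus of the perturbed linearisation lies in $Y^{ss}_{(\tau)}$ and is detected by the 1-PSs whose limits stay in $Y^{ss}_{(\tau)}$. For these 1-PSs the Hilbert--Mumford function computed in \cite{HK} Lemma 8.12 is a positive multiple of $\langle\chi,\lambda\rangle$. So that locus has the same points as $Y^{ss}$.
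\end{rmk}

\end{document}
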